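\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\FL}[1]{(-\Delta)^{s/2}_{\rm #1}}

\title[The fractional perimeter as $s\to0^+$ by time averaging]
{The limit as $s\to0^+$ of the fractional perimeter on Riemannian
manifolds: a proof by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

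\begin{document}

\begin{abstract}
We give a short proof of the theorems of Caselli and Gennaioli on the
limit as $s\to0^+$ of the fractional Laplacian and of the fractional
perimeter on a complete Riemannian manifold. The heat density of a set is
the limit of time averages of the heat flow, and a shift in time changes
these averages only by $O(s)$. Their limit points are therefore stationary
solutions of the heat equation, that is, harmonic functions.

The asymptotics of the perimeter, in finite and in infinite volume, then
follow from a single formula. No Harnack inequality and no Gaussian or
Euclidean comparison estimate is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a complete, connected Riemannian manifold with volume
measure $\mu$ and minimal heat kernel $H(x,y,t)$. We allow $\mu$ to carry
a smooth positive weight, in which case $\Delta$ is the weighted Laplacian.
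This note is about the \emph{heat density} of a measurable set
$E\subset M$,
\begin{equation}\label{theta}
 \theta_E(p):=\lim_{s\to0^+}\int_{E\setminus B_R(p)}\K_s(x,p)\,d\mu(x),
\end{equation}
where, for $s\in(0,2)$,
\begin{equation}\label{kernel}
 \K_s(x,y):=\int_0^\infty H(x,y,t)\,d\nu_s(t),\qquad
 d\nu_s(t):=\frac{c_s\,dt}{t^{1+s/2}},\qquad
 c_s:=\frac1{|\Gamma(-s/2)|}.
\end{equation}
Caselli and Gennaioli \cite{CG} discovered that $\theta_E$ is harmonic, and
that it governs the fractional Laplacian and the fractional perimeter as
$s\to0^+$. Their results extend those of \cite{DFPV} for $\R^n$ and of
\cite{CCLP} for the Gaussian space. Our aim is to prove them more simply.

\subsection{Main results}

The six statements below correspond, in order, to Theorems 1.1, 1.2, 1.3,
Proposition 1.4 and Theorems 1.6, 1.8 of \cite{CG}. The definitions are
collected in Section~\ref{defs}. We say that $\theta_E$ \emph{exists} if,
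for some $R>0$, the limit \eqref{theta} exists at every point.

\begin{theorem}\label{T1}
Suppose that $\mu(M)=+\infty$, and let $E\subset M$ be measurable.
\begin{itemize}
\item[(i)] Neither the existence nor the value of the limit \eqref{theta}
depends on $R$. If $\theta_E$ exists, it is a harmonic function with
values in $[0,1]$.
\item[(ii)] The density $\theta_M$ always exists. It is harmonic, takes
values in $[0,1]$, and
\[
 \theta_M(p)=\lim_{t\to\infty}\int_M H(p,x,t)\,d\mu(x).
\]
\end{itemize}
\end{theorem}

The function $\theta_M$ gives the limit of the fractional Laplacian. In
\cite{CG} this is proved for bounded $u$ with bounded support. We need
neither assumption.

\begin{theorem}\label{T2}
Suppose that $\mu(M)=+\infty$, and let $u\in H^{s_\circ/2}(M)$ with
$s_\circ\in(0,2)$. Then $\FL{Si}u\to\theta_Mu$ as $s\to0^+$, almost
everywhere and in $L^2(M)$.
\end{theorem}

For $u\in L^2(M)$ put $\bar u:=\mu(M)^{-1}\int_Mu\,d\mu$ if
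$\mu(M)<+\infty$, and $\bar u:=0$ otherwise.

\begin{theorem}\label{T3}
Suppose that $M$ is stochastically complete, and let
$u\in H^{s_\circ/2}(M)$ with $s_\circ\in(0,2)$. For $0<s<s_\circ/2$,
\[
 \FL{Si}u=\FL{B}u=\FL{Spec}u\qquad\text{a.e. on }M.
\]
As $s\to0^+$, these functions converge to $u-\bar u$, almost everywhere
and in $L^2(M)$.
\end{theorem}

The range $s<s_\circ/2$ is the one proved in \cite{CG}. The statement
there reads $s<s_\circ$, but the assertion fails for $s>s_\circ/2$; see
Remark~\ref{range}.

\begin{proposition}\label{P4}
Suppose that $\mu(M)=+\infty$. If $M$ is stochastically complete, then
$\theta_M\equiv1$. If $\theta_M(p)=1$ at one point $p$, then $M$ is
stochastically complete.
\end{proposition}

We come to the perimeter. In \cite{CG} the set $\Omega$ is open, connected
and Lipschitz, and in Theorem~\ref{T5} also bounded. Here it only has to be
measurable and of finite measure.

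\begin{theorem}[Infinite volume]\label{T5}
Suppose that $\mu(M)=+\infty$, that $M$ is stochastically complete, and
that every bounded harmonic function on $M$ is constant (the
$L^\infty$-Liouville property). Let $E,\Omega\subset M$ be measurable, with
$\mu(\Omega)<+\infty$ and $P_{s_\circ}(E,\Omega)<+\infty$ for some
$s_\circ\in(0,1)$. Put $a:=\mu(\Omega\cap E)$ and
$b:=\mu(\Omega\setminus E)$.
\begin{itemize}
\item[(i)] If $\theta_E$ exists, then it is constant,
$\theta_{M\setminus E}=1-\theta_E$, and
\[
 \lim_{s\to0^+}\tfrac12P_s(E,\Omega)=(1-\theta_E)\,a+\theta_E\,b .
\]
\item[(ii)] If $a\ne b$ and $\frac12P_s(E,\Omega)$ has a limit $L$, then
$\theta_E$ exists and equals $(L-a)/(b-a)$.
\item[(iii)] If $a=b$, then $\frac12P_s(E,\Omega)\to a$, whether or not
$\theta_E$ exists.
\end{itemize}
\end{theorem}

\begin{theorem}[Finite volume]\label{T6}
Suppose that $\mu(M)<+\infty$. Let $E,\Omega\subset M$ be measurable, with
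$P_{s_\circ}(E,\Omega)<+\infty$ for some $s_\circ\in(0,1)$. Then
\[
 \lim_{s\to0^+}\tfrac12P_s(E,\Omega)
 =\frac{\mu(E)\,\mu(E^c\cap\Omega)+\mu(E\cap\Omega)\,\mu(E^c\cap\Omega^c)}
 {\mu(M)}.
\]
\end{theorem}

The proofs in \cite{CG} rely on Yau's $L^2$-Liouville theorem, on
parabolic Harnack and Moser inequalities, on local heat kernel estimates of
Caselli, Florit-Simon and Serra (see \cite{CFS}), on a comparison of $\K_s$
with the Euclidean kernel, and on the regularity of very weak solutions. In
infinite volume they reach the perimeter through the pointwise limit of the
fractional Laplacian and then the limit of the global seminorm.

We work instead with one operator,
\begin{equation}\label{As}
 A_sf(p):=\int_1^\infty T_tf(p)\,d\nu_s(t),\qquad\text{where}\quad
 T_tf(p):=\int_MH(p,y,t)f(y)\,d\mu(y).
\end{equation}
Up to a vanishing error, the quantities in the limits above are expressed
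through $A_s$. The main point is the inequality
\begin{equation}\label{key}
 |T_\tau A_sf-A_sf|\le s\tau\|f\|_{L^\infty}
 \qquad\text{on $M$, for all }\tau>0,
\end{equation}
which involves no geometry. It yields at once the pointwise compactness of
$A_s\chi_E$, the smoothness and harmonicity of its limit points, and the
independence of the base point needed in Theorem~\ref{T5}. We use nothing
about $H$ beyond the textbook properties (H1)--(H3) of
Section~\ref{heat}.

Several ingredients come from earlier work. Cutting the time integral at
$t=1$, and letting the large-time limit determine the limit in $s$, is the
method of Buseghin, Garofalo and Tralli \cite{BGT}; it is also used in
\cite{CG}. Pinamonti \cite{Pi} turns it into a general Abelian principle and
obtains the limit of the global seminorms on manifolds, for all exponents
and metric targets. Chen \cite{Ch} uses a cutoff estimate and an Abelian
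argument to describe the limit of the singular integral Laplacian through
the surviving heat mass and the projection onto $\ker\Delta$. For the Dunkl
semigroup on $\R^n$, which has Gaussian-type bounds, Li and Wu \cite{LW}
define the density by an integral over $t>1$ and treat the perimeter
directly. They prove the analogue of Theorem~\ref{T5}(i) with no regularity
of $\partial\Omega$, and the analogues of (ii) and (iii) under a mild
boundary condition. Finally, the principle that almost invariant averages
have invariant limit points is the classical mechanism of the mean ergodic
theorem \cite{Eb}. What this note adds is its use, through \eqref{key}, for
the heat density of an arbitrary set. We are not aware of an earlier proof
of Theorem~\ref{T1}(i) or Theorem~\ref{T5} along these lines.

\subsection{Fractional perimeter and fractional Laplacians}\label{defs}

The manifold $M$ is \emph{stochastically complete} if $T_t1\equiv1$ for all
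$t>0$. The remaining definitions are also those of \cite{CG}.

\begin{definition}
For $s\in(0,2)$, the space $H^{s/2}(M)$ consists of the $u\in L^2(M)$ with
\[
 [u]^2_{H^{s/2}(M)}:=\iint_{M\times M}(u(x)-u(y))^2\K_s(x,y)
 \,d\mu(x)\,d\mu(y)<+\infty .
\]
The singular integral,\footnote{The displayed definition in \cite{CG}
repeats the factor $c_s$, which is already contained in $\K_s$. We use the
normalization found in the proofs of that paper.} Bochner and spectral
fractional Laplacians are
\begin{gather*}
 \FL{Si}u(x):={\rm P.V.}\int_M(u(x)-u(y))\K_s(x,y)\,d\mu(y),\\
 \FL{B}u:=\int_0^\infty(u-T_tu)\,d\nu_s(t),\qquad
 \FL{Spec}u:=\int_{[0,\infty)}\lambda^{s/2}\,d\Pi_\lambda u .
\end{gather*}
Here $\{\Pi_\lambda\}$ is the spectral resolution of $-\Delta$, and the last
operator is defined when $\int\lambda^s\,d\lp\Pi_\lambda u,u\rp<+\infty$.
\end{definition}

\begin{definition}
With $\J_s(U,V):=\iint_{U\times V}\K_s\,d\mu\,d\mu$, the $s$-perimeter of
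$E$ in $\Omega$ is given by
\[
 \tfrac12P_s(E,\Omega):=\J_s(E\cap\Omega,E^c\cap\Omega)
 +\J_s(E\cap\Omega,E^c\cap\Omega^c)+\J_s(E\cap\Omega^c,E^c\cap\Omega).
\]
\end{definition}

Section~\ref{heat} contains two elementary lemmas. Theorems~\ref{T1},
\ref{T2}, \ref{T3} and Proposition~\ref{P4} are proved in
Section~\ref{main}, except for the identification of the spectral
Laplacian, which is in the Appendix. Sections~\ref{finite} and
\ref{infinite} treat the perimeter. We do not discuss the extension to RCD
spaces given in \cite{CG}.

\section{The heat kernel and its time averages}\label{heat}

The following facts hold on every connected weighted manifold; see
\cite[Chapters 4, 7, 8]{Gr}.
\begin{itemize}
\item[(H1)] The kernel $H$ is smooth, positive and symmetric. It solves the
heat equation, with $H(p,\cdot,t)\to\delta_p$ in distributions as
$t\to0^+$. Moreover $T_t1\le1$ and
$H(p,q,t+\tau)=\int_M H(p,y,t)H(y,q,\tau)\,d\mu(y)$. In particular
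$H(p,\cdot,t)\in L^1(M)\cap L^2(M)$ and $T_tT_\tau=T_{t+\tau}$.
\item[(H2)] On $L^2(M)$ one has $T_t=e^{t\Delta}$, where $-\Delta$ is the
nonnegative self-adjoint operator associated with the form
$\int_M|\nabla u|^2d\mu$ on $H^1_0(M)$.
\item[(H3)] If $f\in L^\infty(M)$, then $(p,t)\mapsto T_tf(p)$ is a smooth
solution of the heat equation on $M\times(0,\infty)$.
\end{itemize}
Since $T_{t+\tau}1=T_tT_\tau1\le T_t1$, the limit
\[
 \vartheta(p):=\lim_{t\to\infty}T_t1(p)\in[0,1]
\]
exists at every point.

\begin{lemma}\label{Lheat}
Let $p\in M$ and $R>0$.
\begin{itemize}
\item[(i)] There is $C=C(p,R)$ such that
$T_t\chi_{M\setminus B_R(p)}(p)\le Ct$ for all $t>0$.
\item[(ii)] If $u\in L^2(M)$, then $T_tu\to\bar u$ as $t\to\infty$, in
$L^2(M)$ and at every point.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\varphi\in C_c^\infty(B_R(p))$ with
$0\le\varphi\le1=\varphi(p)$. By (H1) and an integration by parts,
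$\partial_tT_t\varphi(p)=T_t\Delta\varphi(p)$. Hence
\[
 T_t\chi_{M\setminus B_R(p)}(p)\le T_t(1-\varphi)(p)
 \le\varphi(p)-T_t\varphi(p)\le t\|\Delta\varphi\|_{L^\infty}.
\]

(ii) By the spectral theorem, $T_tu$ converges in $L^2$ to the projection
of $u$ onto $\ker\Delta=\{v\in H^1_0(M):\nabla v=0\}$. This space consists
of constants, so it is trivial if $\mu(M)=+\infty$. If $\mu(M)<+\infty$, it
contains $1$. Indeed, the Lipschitz functions
$\min\{1,(k-d(p,\cdot))_+\}$ have compact support by completeness, and they
tend to $1$ in $H^1(M)$ as $k\to\infty$. Thus in finite volume $T_t1=1$,
and in both cases the projection is $\bar u$. Finally, for every $q\in M$,
\[
 T_{t+1}u(q)=\lp H(q,\cdot,1),T_tu\rp\longrightarrow
 \bar u\,T_11(q)=\bar u.\qedhere
\]
\end{proof}

We turn to the measures $\nu_s$. Since $c_s=\frac{s/2}{\Gamma(1-s/2)}$ and
$\Gamma\ge1=\Gamma(1)$ on $(0,1]$, we have
\[
 c_s\le\frac s2,\qquad
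 m_s:=\nu_s((1,\infty))=\frac1{\Gamma(1-s/2)}\le1,\qquad
 \lim_{s\to0^+}m_s=1 .
\]
In particular $0\le A_s\chi_E\le1$ for every measurable $E$.

\begin{lemma}\label{Lavg}
Let $F:[1,\infty)\to\R$ be bounded and measurable.
\begin{itemize}
\item[(i)] If $F(t)\to L$ as $t\to\infty$, then
$\int_1^\infty F\,d\nu_s\to L$ as $s\to0^+$.
\item[(ii)] For every $\tau>0$,
$\ \big|\int_1^\infty(F(t+\tau)-F(t))\,d\nu_s(t)\big|\le s\tau\sup|F|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The substitution $r=t^{-s/2}$ turns the integral into
$m_s\int_0^1F(r^{-2/s})\,dr$, and dominated convergence applies.

(ii) Let $w(t):=c_st^{-1-s/2}$ for $t>1$ and $w(t):=0$ for $t\le1$. The
integral equals $\int_1^\infty F(t)\,(w(t-\tau)-w(t))\,dt$. The function
$w(t-\tau)-w(t)$ has integral zero. It is negative only on $(1,1+\tau]$,
where it is at least $-c_s$. So its $L^1$ norm is at most
$2c_s\tau\le s\tau$.
\end{proof}

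Part (ii) with $F(t)=T_tf(p)$ is exactly \eqref{key}, because
$T_\tau A_sf=\int_1^\infty T_{t+\tau}f\,d\nu_s(t)$ by Fubini's theorem.
Part (i) gives the following.

\begin{corollary}\label{Clim}
As $s\to0^+$, $A_s1\to\vartheta$ at every point. If $u\in L^2(M)$, then
$A_su\to\bar u$ at every point and in $L^2(M)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lavg}(i) to $T_t1(p)$, to $T_tu(p)$ and to
$\|T_tu-\bar u\|_{L^2}$, using Lemma~\ref{Lheat}(ii). The second function
is bounded by $\|H(p,\cdot,1)\|_{L^2}\|u\|_{L^2}$ for $t\ge1$. For the
third, note that
$\|A_su-m_s\bar u\|_{L^2}\le\int_1^\infty\|T_tu-\bar u\|_{L^2}\,d\nu_s$.
\end{proof}

\section{Proofs of the main results}\label{main}

\begin{proposition}\label{Pcomp}
Let $E\subset M$ be measurable. Every sequence $s_k\to0^+$ has a
subsequence along which $A_{s_k}\chi_E$ converges at every point to a
harmonic function $h:M\to[0,1]$. Moreover $T_\tau h=h$ for all $\tau>0$.
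\end{proposition}

\begin{proof}
Since $L^1(M)$ is separable, a subsequence of $A_{s_k}\chi_E$ converges
weakly-$*$ in $L^\infty(M)$ to some $f$. Testing with
$H(p,\cdot,\tau)\in L^1(M)$ gives
$T_\tau A_{s_k}\chi_E(p)\to T_\tau f(p)$. By \eqref{key},
\[
 A_{s_k}\chi_E(p)\longrightarrow T_\tau f(p)
 \qquad\text{for all $p\in M$ and all $\tau>0$.}
\]
The left-hand side does not involve $\tau$, so neither does
$h:=T_\tau f$. By (H3), $h$ is smooth and
$\Delta h=\partial_\tau T_\tau f=0$. Also $T_\tau h=T_{\tau+1}f=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $B=B_R(p)$. By Tonelli's theorem,
\[
 \int_{E\setminus B}\K_s(x,p)\,d\mu(x)
 =\int_0^1T_t\chi_{E\setminus B}(p)\,d\nu_s(t)
 +A_s\chi_E(p)-A_s\chi_{E\cap B}(p).
\]
By Lemma~\ref{Lheat}(i), the first term on the right is at most
$Cc_s\int_0^1t^{-s/2}dt=O(s)$. The last term tends to zero by
Corollary~\ref{Clim}, since $\mu(B)<+\infty=\mu(M)$. Therefore
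\begin{equation}\label{thetaA}
 \int_{E\setminus B_R(p)}\K_s(x,p)\,d\mu(x)=A_s\chi_E(p)+o(1)
 \qquad\text{as }s\to0^+ .
\end{equation}
So $R$ plays no role, and $\theta_E(p)=\lim_{s\to0^+}A_s\chi_E(p)$ whenever
either limit exists. Now (i) follows from Proposition~\ref{Pcomp}. For
$E=M$ the limit exists and equals $\vartheta(p)$ by Corollary~\ref{Clim},
which gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P4}]
We know that $\theta_M=\vartheta\le T_t1\le1$ for all $t$. Hence $M$ is
stochastically complete if and only if $\theta_M\equiv1$. If
$\theta_M(p)=1$, then $T_1\theta_M=\theta_M$ gives
$T_1(1-\theta_M)(p)\le1-\theta_M(p)=0$. As $H>0$ and $1-\theta_M$ is
continuous and nonnegative, $\theta_M\equiv1$.
\end{proof}

The next proof starts from the Cauchy--Schwarz estimate used for absolute
convergence in the appendix of \cite{CG}. Kept in pointwise form, it gives
the limit as well.

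\begin{proof}[Proof of Theorems~\ref{T2} and \ref{T3}]
Let $0<s<s_\circ/2$, and set
\[
 G(x,t):=\int_M|u(x)-u(y)|H(x,y,t)\,d\mu(y),\qquad
 D(x)^2:=\int_M(u(x)-u(y))^2\K_{s_\circ}(x,y)\,d\mu(y).
\]
Then $D\in L^2(M)$ by hypothesis. The Cauchy--Schwarz inequality in $y$ and
$T_t1\le1$ give $\int_0^\infty G(x,t)^2d\nu_{s_\circ}(t)\le D(x)^2$. The
same inequality in $t$, and the bound $G\le|u|+T_t|u|$, give respectively
\begin{equation}\label{Gbound}
 \int_0^1G(x,t)\,d\nu_s(t)\le
 \frac{c_s\,D(x)}{\sqrt{c_{s_\circ}(s_\circ/2-s)}},\qquad
 \int_1^\infty G(x,t)\,d\nu_s(t)\le|u(x)|+A_s|u|(x).
\end{equation}
Both right-hand sides belong to $L^2(M)$. They are finite wherever $D$ and
$u$ are, which is a set of full measure independent of $s$. On this set the
singular integral converges absolutely, and Fubini's theorem gives
\begin{equation}\label{SiA}
 \FL{Si}u=\int_0^\infty(u\,T_t1-T_tu)\,d\nu_s(t)=u\,A_s1-A_su+\rho_s,
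\end{equation}
where $\rho_s$ is the integral over $(0,1)$. By \eqref{Gbound},
$|\rho_s|\le C(s_\circ)\,sD$ for $s\le s_\circ/4$. Corollary~\ref{Clim} and
dominated convergence now show that
\[
 \FL{Si}u\longrightarrow\vartheta u-\bar u
 \qquad\text{almost everywhere and in }L^2(M).
\]
In infinite volume $\vartheta=\theta_M$ and $\bar u=0$, which proves
Theorem~\ref{T2}. If $M$ is stochastically complete, the limit is
$u-\bar u$, and the first equality in \eqref{SiA} says that
$\FL{Si}u=\FL{B}u$. The equality $\FL{B}u=\FL{Spec}u$ is
Lemma~\ref{Lspec}.
\end{proof}

\section{The perimeter: finite volume manifolds}\label{finite}

The following formula holds whatever the volume of $M$.

\begin{lemma}\label{Lper}
If $\mu(\Omega)<+\infty$ and $P_{s_\circ}(E,\Omega)<+\infty$, then as
$s\to0^+$
\[
 \tfrac12P_s(E,\Omega)=\int_{\Omega\setminus E}A_s\chi_E\,d\mu
 +\int_{\Omega\cap E}A_s\chi_{E^c\cap\Omega^c}\,d\mu+O(s).
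\]
\end{lemma}

\begin{proof}
The first and third terms in the definition of $\frac12P_s(E,\Omega)$ add
up to $\J_s(\Omega\setminus E,E)$. By Tonelli's theorem,
\[
 \tfrac12P_s(E,\Omega)=\int_0^\infty F\,d\nu_s,\qquad
 F(t):=\int_{\Omega\setminus E}T_t\chi_E\,d\mu
 +\int_{\Omega\cap E}T_t\chi_{E^c\cap\Omega^c}\,d\mu .
\]
The range $t>1$ gives the two integrals in the statement. For
$s\le s_\circ$ we have $\nu_s\le(c_s/c_{s_\circ})\,\nu_{s_\circ}$ on
$(0,1)$, so the range $t<1$ contributes at most
$\frac{c_s}{2c_{s_\circ}}P_{s_\circ}(E,\Omega)=O(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
By Corollary~\ref{Clim}, $A_s\chi_U\to\mu(U)/\mu(M)$ in $L^2(M)$ for every
measurable $U$. Insert this in Lemma~\ref{Lper}, with $U=E$ and
$U=E^c\cap\Omega^c$.
\end{proof}

\section{The perimeter: infinite volume manifolds}\label{infinite}

Let $\mu(M)=+\infty$, and let $E,\Omega$ be as in Lemma~\ref{Lper}. Write
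$\chi_{E^c\cap\Omega^c}=1-\chi_E-\chi_{\Omega\setminus E}$. By
Corollary~\ref{Clim}, $A_s1\to\theta_M$ and
$A_s\chi_{\Omega\setminus E}\to0$ at every point. Dominated convergence on
$\Omega$ turns Lemma~\ref{Lper} into
\begin{equation}\label{perinf}
 \tfrac12P_s(E,\Omega)=\int_{\Omega\setminus E}A_s\chi_E\,d\mu
 +\int_{\Omega\cap E}(\theta_M-A_s\chi_E)\,d\mu+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T5}]
Fix any $p\in M$. By the $L^\infty$-Liouville property, every limit $h$ in
Proposition~\ref{Pcomp} is constant. Thus, for each $x\in M$, every
sequence $s_k\to0^+$ has a subsequence along which
$A_{s_k}\chi_E(x)-A_{s_k}\chi_E(p)\to0$. It follows that
$A_s\chi_E(x)-A_s\chi_E(p)\to0$ as $s\to0^+$. Since $\theta_M\equiv1$,
formula \eqref{perinf} and dominated convergence give
\[
 \tfrac12P_s(E,\Omega)=a+(b-a)\,A_s\chi_E(p)+o(1).
\]
By \eqref{thetaA}, this identity contains the limit in (i), as well as (ii)
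and (iii). In (i), $\theta_E$ is constant because it is bounded and
harmonic, and $\theta_{M\setminus E}=\theta_M-\theta_E=1-\theta_E$.
\end{proof}

\begin{remark}
Formula \eqref{perinf} uses neither stochastic completeness nor the
Liouville property. On any complete manifold of infinite volume it shows
that, whenever $\theta_E$ exists,
\[
 \lim_{s\to0^+}\tfrac12P_s(E,\Omega)
 =\int_{\Omega\cap E}\theta_{M\setminus E}\,d\mu
 +\int_{\Omega\setminus E}\theta_E\,d\mu .
\]
\end{remark}

\section{Appendix: the spectral fractional Laplacian}

We include the standard computation which completes the proof of
Theorem~\ref{T3}; compare the appendix of \cite{CG}. It rests on the
identity $\int_0^\infty(1-e^{-\lambda t})\,d\nu_s(t)=\lambda^{s/2}$, valid
for $\lambda\ge0$.

\begin{lemma}\label{Lspec}
Let $M$ be stochastically complete. For every $u\in L^2(M)$ and
$s\in(0,2)$,
\begin{equation}\label{forms}
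 \tfrac12[u]^2_{H^{s/2}(M)}=\int_0^\infty\lp u-T_tu,u\rp\,d\nu_s(t)
 =\int_{[0,\infty)}\lambda^{s/2}\,d\lp\Pi_\lambda u,u\rp\in[0,+\infty].
\end{equation}
If $u\in H^{s_\circ/2}(M)$ and $s<s_\circ/2$, then $\FL{Spec}u$ is defined
and equals $\FL{B}u$.
\end{lemma}

\begin{proof}
Expanding the square and using $T_t1=1$, we get
\[
 \frac12\iint_{M\times M}(u(x)-u(y))^2H(x,y,t)\,d\mu(x)\,d\mu(y)
 =\lp u-T_tu,u\rp
 =\int_{[0,\infty)}(1-e^{-\lambda t})\,d\lp\Pi_\lambda u,u\rp .
\]
Integration against $\nu_s$ gives \eqref{forms}, by Tonelli's theorem.

Now let $u\in H^{s_\circ/2}(M)$ and $s<s_\circ/2$. Since
$\lambda^s\le1+\lambda^{s_\circ/2}$, identity \eqref{forms} at $s_\circ$
shows that $\FL{Spec}u$ is defined. For $v\in L^2(M)$,
\[
 \lp\FL{B}u,v\rp=\int_0^\infty\lp u-T_tu,v\rp\,d\nu_s(t)
 =\int_{[0,\infty)}\lambda^{s/2}\,d\lp\Pi_\lambda u,v\rp
 =\lp\FL{Spec}u,v\rp .
\]
The first exchange of integrals is justified by $|u-T_tu|\le G$ and
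\eqref{Gbound}. The second is justified by
$\int\lambda^{s/2}\,|d\lp\Pi_\lambda u,v\rp|
\le\|\FL{Spec}u\|_{L^2}\|v\|_{L^2}$.
\end{proof}

\begin{remark}\label{range}
Let $s_\circ/2<s<s_\circ$. On the flat torus $(\R/2\pi\mathbb Z)^n$ take
$u(x)=\sum_{k\ge1}2^{-ks}\cos(2^kx_1)$. By \eqref{forms},
$[u]^2_{H^{s_\circ/2}}$ is a multiple of
$\sum_k2^{k(s_\circ-2s)}<+\infty$. However
$\int\lambda^s\,d\lp\Pi_\lambda u,u\rp=+\infty$, so $\FL{Spec}u$ is not
defined. What holds in the whole range $s\le s_\circ$ is the equality
\eqref{forms} of the three quadratic forms, which are then finite. The
almost everywhere equality at the endpoint $s=s_\circ/2$ is proved neither
in \cite{CG} nor here, and it has no bearing on the limit $s\to0^+$.
\end{remark}

\end{document}
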